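\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\prob}{P}
\DeclareMathOperator{\Var}{VAR}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal Alignments Detect Weak Homology]{Optimal Alignments Detect Arbitrarily Weak Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two random sequences that descend from a common ancestor by substitutions, insertions and deletions. We prove that, however large the mutation rates and the divergence time, optimal alignment with affine gap costs recognizes their relationship once the gap opening cost is large enough. The optimal score then grows at a strictly larger linear rate than for independent sequences. Every optimal alignment stays within logarithmic distance of the true alignment and contains a positive fraction of the truly homologous letter pairs. In this regime the empirical distribution of aligned letter pairs converges whenever the scores satisfy no integer relation. We also obtain a consistent test of relatedness that uses no estimate of the divergence time.
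\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Definitions and Overview}\label{overview}
Let $\A$ be a finite alphabet with at least two letters, and let $p$ be a probability distribution on $\A$ with full support. An \emph{alignment} of two strings $x$ and $y$ is a lattice path from $(0,0)$ to $(|x|,|y|)$ with steps $(1,1)$, $(1,0)$ and $(0,1)$. A step $(1,1)$ ending at $(i,j)$ aligns $x_i$ with $y_j$. We say that this pair lies in \emph{row} $i$ and on \emph{diagonal} $j-i$. A \emph{gap} is a maximal run of steps $(1,0)$, or of steps $(0,1)$. A \emph{scoring scheme} consists of a function $S:\A\times\A\to\R$, an opening cost $\delta>0$ and an extension cost $\kappa$. The score of an alignment is the sum of $S$ over its aligned pairs, less $\delta+\kappa l$ for each gap of length $l$. These are the usual affine gap costs \cite{Gotoh}. The largest score of an alignment is denoted by $L(x,y)$.

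{\footnotesize For example, with $\mathfrak G$ marking a gapped position, the alignment
\[
\begin{array}{c||c|c|c|c|c|c}
x&\fa&\fb&\fb&\fa&\mathfrak G&\fb\\\hline
y&\fa&\mathfrak G&\mathfrak G&\fb&\fa&\fb
\end{array}
\]
has the score $S(\fa,\fa)+S(\fa,\fb)+S(\fb,\fb)-2\delta-3\kappa$.\par}

Replacing $(S,\kappa)$ by $(S+2c,\kappa-c)$ adds $c(|x|+|y|)$ to the score of every alignment. We use this freedom to assume throughout that
\begin{equation}\label{centered}
\sum_{\fa,\fb}p_\fa p_\fb S(\fa,\fb)=0.
\end{equation}
In this normalization we require $\kappa>0$. This says that aligning two random letters is on average better than extending gaps over them.

We compare two models for a pair of random sequences $X=(X_i)_{i\in\Z}$ and $Y=(Y_j)_{j\in\Z}$. In the \emph{unrelated} model, written $\prob_0$ and $\E_0$, all letters are independent with law $p$.

In the \emph{related} model, written $\prob$ and $\E$, we are given i.i.d.\ pairs $(I_k,J_k)_{k\in\Z}$ of nonnegative integers. They define points $P_k=(u_k,v_k)$ by
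\[
P_0=(0,0),\qquad P_k-P_{k-1}=(I_k+1,J_k+1).
\]
The sequence $\T=(P_k)_{k\in\Z}$ is the \emph{true alignment}, and $(X_{u_k},Y_{v_k})$ is the $k$-th \emph{homologous pair}. It lies on the diagonal $z_k:=v_k-u_k$. A \emph{unit} is either a homologous pair or a letter that belongs to no such pair. Given $\T$, the units are independent. Single letters have law $p$, and homologous pairs have a law $Q$ on $\A\times\A$ whose two marginals equal $p$. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] $I_1+J_1$ has a finite exponential moment of some positive order, and $\E I_1=\E J_1$.
\item[(H2)] $\varepsilon:=\sum_{\fa,\fb}Q(\fa,\fb)S(\fa,\fb)>0$.
\end{itemize}
We put $\nu=1+\E I_1$ and $\eta=\Var(I_1-J_1)$. Nothing prevents $\varepsilon$ from being tiny or $\nu$ and $\eta$ from being huge. In Section \ref{frequencies} we also use a mild condition which says that identical letters can occur and are preferred.
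\begin{itemize}
\item[(H3)] $\prob[I_1=J_1=0]>0$, and for all $\fa\neq\fb$ we have $Q(\fa,\fa)>0$, $S(\fa,\fa)\geq0$ and $2S(\fa,\fb)<S(\fa,\fa)+S(\fb,\fb)$.
\end{itemize}

{\footnotesize The main example is a pair of sequences that evolve independently, for a time $\tau<\infty$, from an i.i.d.\ ancestor under the dynamics of Thorne, Kishino and Felsenstein \cite{TKF}. The homologous pairs come from the ancestral letters that survive in both lineages. Insertions have geometric tails and the two lineages are exchangeable, so (H1) holds for all insertion and deletion rates. If $\Pi_\tau$ is the transition matrix of the substitution chain, with stationary law $p$, then $Q(\fa,\fb)=\sum_\fc p_\fc\Pi_\tau(\fc,\fa)\Pi_\tau(\fc,\fb)$. A matrix exponential is invertible, so the rows of $\Pi_\tau$ are not all equal, and Jensen's inequality gives $\sum_\fa Q(\fa,\fa)>\sum_\fa p_\fa^2$. Hence the match--mismatch scores
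\begin{equation}\label{match}
S(\fa,\fb)=\mathbf 1\{\fa=\fb\}-\sum_\fc p_\fc^2
\end{equation}
satisfy (H2) and (H3) for every $\tau$.\par}

For lattice points $P=(i,j)\leq P'=(i',j')$ we write
\[
L(P,P')=L(X_{i+1}\dots X_{i'},\,Y_{j+1}\dots Y_{j'}),\qquad L_n=L\bigl((0,0),(n,n)\bigr).
\]
The ratio $L_n/n$ converges almost surely to a constant $\lambda_0$ in the unrelated model and to a constant $\lambda_1$ in the related model, see Lemma \ref{limits}. Our main result, Theorem \ref{main}, states that
\[
\lambda_1>\lambda_0\quad\text{for every $\kappa>0$ and all sufficiently large $\delta$.}
\]

\subsection{Motivation}

\subsubsection{Computational Genomics}
Hauser and Matzinger \cite{HM} proved that, for unrelated sequences and almost every scoring function, the empirical distribution of the letter pairs in an optimal alignment converges. One of their aims was a test of relatedness based on the structure of optimal alignments. Such a test is wanted because a suitable scoring function is hard to choose when the divergence time is unknown. Behind this lies a more basic question. Does an optimal alignment of two distantly related sequences find their true alignment at all?

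In practice it stops doing so in the so-called twilight zone \cite{Rost}. Hwa and L\"assig \cite{HL} argued, by methods of statistical physics, that detection is a localization transition which requires the similarity to exceed a threshold. The rigorous results known to us concern close relatives. Lember, Matzinger and Vollmer \cite{LMV} showed for longest common subsequences that the extremal optimal alignments of sufficiently related sequences are logarithmically close to each other. Ganesh and Sy \cite{GS} showed for the edit distance that an optimal alignment follows the true one when the mutation rates are small. The true alignment has a competitive score in that regime. For distant relatives its score is far below that of the best accidental alignment, so it cannot serve as a witness for $\lambda_1>\lambda_0$.

\subsubsection{Last Passage Percolation}
The related model is a last passage percolation with dependent weights and a weakly attractive defect along the random walk $\T$. For exactly solvable weights and a straight defect, the question whether a weak defect raises the time constant is the slow bond problem, which Basu, Sidoravicius and Sly \cite{BSS} solved. Their proof uses the fluctuation exponents $1/3$ and $2/3$, and these have not been established for alignments. We work instead in a range of parameters where $\lambda_0$ can be bounded with an error smaller than the effect of the defect.

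\subsection{Summary of Main Results}
\begin{enumerate}
\item Theorem \ref{main} shows under (H1) and (H2) that $\lambda_1-\lambda_0\geq c\sqrt{\ln\delta}/\delta$ for all large $\delta$, where $c>0$. It rests on the upper bound for $\lambda_0$ in Theorem \ref{null}.
\item Theorem \ref{localization} shows that, whenever $\lambda_1>\lambda_0$, all optimal alignments of a stretch of $M$ homologous pairs stay within distance $O(\ln M)$ of the true alignment.
\item Corollary \ref{tests} gives one test, depending only on $p$, which is consistent against all the evolutionary models above. It also shows that local alignment detects related segments of length $O(\ln n)$ in sequences of length $n$, however weak the relationship.
\item Theorem \ref{pairs} shows, under $\lambda_1>\lambda_0$ and (H3), that a positive fraction of the homologous pairs belongs to every optimal alignment. It also proves that the empirical distribution of aligned letter pairs converges under an explicit arithmetic condition on the scores. For related sequences, this condition replaces the random choice of the scoring function in \cite{HM}.
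\end{enumerate}

\subsection{A Few Key Ideas}
When $\delta$ is large, an optimal alignment consists of long gapless segments, say of length $t$. After each gap it can choose among roughly $\sqrt t$ diagonals. Their scores are nearly independent Gaussians, as in Derrida's random energy model \cite{Derrida}, and in suitable units the best of them is $\sqrt{t\ln t}+o(\sqrt t)$. This expression does not change when the number of choices is multiplied by a power of $\ln t$. For that reason a first moment bound and a greedy construction agree up to $o(\sqrt t)$ per segment.

The true alignment spends about $\sqrt t$ steps on each of about $\sqrt t$ diagonals. It therefore raises the mean score of these diagonals by about $\varepsilon\sqrt t$. This is only a small fraction of a standard deviation, but it exceeds the error $o(\sqrt t)$.

\subsection{Some Key Difficulties}
First, a union bound over all alignments is too crude, because moving a gap slightly hardly changes the score. Section \ref{unrelated} removes this spurious entropy. Second, in the related model the scores of different diagonals share letters and are also linked through homology. We handle this by a Gaussian comparison. Third, following the true alignment costs about $\kappa\sqrt{\eta t}$ per segment in gap extensions, which may be far more than the gain. We recover the loss by making detours on many scales, each of which yields the same expected profit. The idea of adding up rare gains over scales comes from \cite{BSS}.

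The results have limits. The required opening cost depends on the evolutionary model and is far larger than the costs used in practice. We do not prove that a fixed scheme, such as the longest common subsequence, detects every degree of relatedness. Nor do we settle the convergence of letter pair frequencies for \emph{unrelated} sequences under a prescribed scoring function.

\section{The Score of Unrelated Sequences}\label{unrelated}

Write $\|S\|=\max|S|$ and decompose
\begin{equation}\label{decomposition}
S(\fa,\fb)=f_1(\fa)+f_2(\fb)+s(\fa,\fb),
\end{equation}
where $f_1(\fa)=\sum_\fb p_\fb S(\fa,\fb)$ and $f_2(\fb)=\sum_\fa p_\fa S(\fa,\fb)$. By \eqref{centered}, $f_1$ and $f_2$ have mean zero under $p$, and $s$ has mean zero in each argument when the other is fixed. Moreover $\sum Q(\fa,\fb)s(\fa,\fb)=\varepsilon$, so $s\neq0$. In this section and the next we divide the scheme by a constant so that
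\[
\sum_{\fa,\fb}p_\fa p_\fb\,s(\fa,\fb)^2=1.
\]
For an integer $t\geq3$ put
\[
\beta=\sqrt{\ln t},\qquad\theta=\beta/\sqrt t.
\]
Given a large $\delta$, let $t$ be the largest integer with $\sqrt t\,(\beta/2+\beta^{-1/2})\leq\delta$. Then
\begin{equation}\label{delta}
\delta=\sqrt t\,\bigl(\beta/2+o(1)\bigr),\qquad e^{-\theta\delta}\leq t^{-1/2}e^{-\sqrt\beta}.
\end{equation}
We let the extension cost vary in a range
\begin{equation}\label{range}
\kappa_0/\beta^2\leq\kappa\leq\kappa_1
\end{equation}
with fixed $\kappa_0,\kappa_1>0$. In these two sections, asymptotic notation refers to $\delta\to\infty$ and is uniform in such $\kappa$.

\begin{theorem}\label{null}
We have $\lambda_0\leq\bigl(\beta/2+o(1)\bigr)/\sqrt t$.
\end{theorem}

\begin{proof}
The \emph{reduced score} of an alignment of $x$ and $y$ is its score minus $\sum_if_1(x_i)+\sum_jf_2(y_j)$. Apart from the gap costs, it is the sum of $s$ over the aligned pairs and of $-f_1$ or $-f_2$ over the gapped letters. For a fixed alignment these terms are independent and centered under $\prob_0$, and they are bounded by $B=3\|S\|$.

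Let $b=\lfloor t/\beta^4\rfloor$. A \emph{block} is an alignment that has exactly $b$ aligned pairs and ends with an aligned pair. Its \emph{type} $\gamma$ lists its gaps in order, recording for each one its length and the sequence whose letters it skips. The type determines the lengths of the two strings. Let $V_\gamma$ be the largest reduced score of a block of type $\gamma$ for unrelated strings of these lengths, and put
\[
Z=\sum_\gamma\E_0e^{\theta V_\gamma}.
\]

Cut an alignment of $X_1\dots X_n$ and $Y_1\dots Y_n$ after every $b$-th aligned pair. This gives at most $n/b$ blocks and a remainder of score at most $b\|S\|$. Hence
\[
L_n\leq V+b\|S\|+\max_{0\leq i\leq n}\sum_{l=1}^if_1(X_l)+\max_{0\leq j\leq n}\sum_{l=1}^jf_2(Y_l),
\]
where $V$ is the largest reduced score of a concatenation of at most $n/b$ blocks starting at the origin. For a fixed sequence of types the blocks use disjoint sets of letters. Since $Z\geq1$, it follows that $\E_0e^{\theta V}\leq(n+1)Z^{n/b}$. By Doob's inequality the two maxima have expectation at most $2\|S\|\sqrt n$ each. Applying Jensen's inequality and letting $n\to\infty$, we obtain
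\begin{equation}\label{firstmoment}
\lambda_0\leq\frac{\ln Z}{\theta b}.
\end{equation}

The type without gaps contributes $\varphi^b$ to $Z$, where $\varphi=\E_0e^{\theta s(X_1,Y_1)}\geq1$ and $\ln\varphi=\theta^2/2+O(\theta^3)$. Now let $\gamma$ have $j\geq1$ gaps of total length $l$. There are at most $b^j$ blocks $\pi$ of this type, and their reduced scores have the form $\Xi_\pi-j\delta-\kappa l$, where $\Xi_\pi$ is a sum of $b+l$ independent terms as above. With $q=\beta^2=\ln t$, Jensen's inequality and Hoeffding's lemma give
\[
\E_0\max_\pi e^{\theta\Xi_\pi}\leq\Bigl(\sum_\pi\E_0e^{q\theta\Xi_\pi}\Bigr)^{1/q}\leq b^{j/q}\exp\bigl(q\theta^2B^2(b+l)/2\bigr).
\]
Here $b^{1/q}\leq e$ and $q\theta^2b\leq1$. For large $\delta$ we also have $q\theta B^2\leq\kappa$, by \eqref{range}. Therefore
\[
\E_0e^{\theta V_\gamma}\leq e^{B^2/2}\,e^{j(1-\theta\delta)}\,e^{-\theta\kappa l/2}.
\]
Summing over the side and the length of a single gap produces the factor
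\[
\omega:=2e^{1-\theta\delta}\sum_{l\geq1}e^{-\theta\kappa l/2}\leq\frac{4e^{1-\theta\delta}}{\theta\kappa}=O\bigl(\beta e^{-\sqrt\beta}\bigr),
\]
where we used \eqref{delta} and \eqref{range}. Thus $Z\leq\varphi^b+e^{B^2/2}\sum_{j\geq1}\omega^j$, and so $\ln Z\leq b\ln\varphi+O(\omega)$. Now \eqref{firstmoment} yields
\[
\lambda_0\leq\theta/2+O(\theta^2)+O\bigl(\omega\beta^3/\sqrt t\bigr)=\bigl(\beta/2+o(1)\bigr)/\sqrt t.\qedhere
\]
\end{proof}

\section{The Score of Related Sequences}\label{related}

\begin{theorem}\label{main}
Assume \eqref{centered}, {\rm(H1)} and {\rm(H2)}, and let $\kappa_1>0$. There are $c>0$ and $\delta_0$ such that
\[
\lambda_1-\lambda_0\geq c\,\frac{\sqrt{\ln\delta}}{\delta}\qquad\text{whenever }\delta\geq\delta_0\text{ and }\frac1{\ln\delta}\leq\kappa\leq\kappa_1.
\]
\end{theorem}

After the rescaling of Section \ref{unrelated}, the extension costs in the theorem lie in a range of the form \eqref{range}, because $\beta^2\sim2\ln\delta$. We keep the name $\kappa_1$ for its upper end. If $\eta=0$, all homologous pairs lie on diagonal $0$. The gapless alignment then gives $\lambda_1\geq\varepsilon/\nu$, and the claim follows from Theorem \ref{null}. So let $\eta>0$, and put
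\[
h=\lfloor t/\nu\rfloor,\qquad w=\lceil t^{2/3}\rceil,\qquad N=\lceil\sqrt t/\beta\rceil.
\]

We need two lemmas. The first bounds the score of one gapless segment.

\begin{lemma}\label{segment}
Condition on $\T$. Let $R$ be an interval of rows with $t-2w\leq|R|\leq t$, and let $D$ be an interval of $2N+1$ diagonals. Let $\ell(d)$ be the number of homologous pairs with row in $R$ and diagonal $d$, and let $\bar\ell$ be the average of $\ell$ over $D$. Then, uniformly in $\T$, $R$ and $D$,
\[
\E\Bigl[\max_{d\in D}\sum_{i\in R}S(X_i,Y_{i+d})\Bigm|\T\Bigr]\geq\beta\sqrt t+\frac\varepsilon2\,\bar\ell-o(\sqrt t).
\]
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $\T$. The sum along diagonal $d$ has mean $\varepsilon\ell(d)$. If $\max_D\ell\geq\beta^2\sqrt t$, the claim follows from $\varepsilon\max_D\ell\geq\varepsilon\beta^2\sqrt t/2+\varepsilon\bar\ell/2$. We may thus assume that $\ell\leq\beta^2\sqrt t$ on $D$.

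Apply \eqref{decomposition}. The sum of the terms $f_1(X_i)$ is centered and does not depend on $d$. The sum of the terms $f_2(Y_{i+d})$ is centered, and it differs from its value at the midpoint of $D$ by at most $2N$ independent, bounded, centered terms. By \eqref{maximal}, these two sums lower the expected maximum by at most $O(\sqrt{N\ln t})=o(\sqrt t)$. It remains to treat
\[
Z_d=\sum_{i\in R}s(X_i,Y_{i+d}),\qquad\E Z_d=\varepsilon\ell(d).
\]

We first compute covariances. A term $s(X_i,Y_j)$ depends on one unit if $(X_i,Y_j)$ is a homologous pair, and on two units otherwise. In the second case it has conditional mean zero given either unit. Consequently two distinct terms are uncorrelated unless they depend on the same two units. This happens only for the terms at $(u_k,v_l)$ and $(u_l,v_k)$ with $k\neq l$, which we call \emph{mirror images}. A term has at most one mirror image. It lies on a different diagonal, since $v_l-u_k=v_k-u_l$ would give $u_l+v_l=u_k+v_k$. Terms depending on two units have variance $1$. Hence, for large $t$,
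\[
\Var Z_d\geq|R|-\ell(d)\geq t(1-\beta^{-2}),\qquad\sum_{d'\neq d}|\operatorname{Cov}(Z_d,Z_{d'})|\leq t.
\]

Next we select good diagonals. Let $D'=\{d\in D:\ell(d)\geq\bar\ell/2-\sqrt t/\beta\}$. If $\bar\ell\leq\sqrt t/\beta$, then $D'=D$. Otherwise, the diagonals in $D'$ carry at least half of $\sum_D\ell$, so that $|D'|\geq|D|\bar\ell/(2\beta^2\sqrt t)$. In both cases $|D'|\geq\sqrt t/\beta^4$. Join two diagonals if their covariance exceeds $t/\beta^2$. This graph has degrees at most $\beta^2$, so $D'$ contains an independent set $D''$ with $|D''|\geq\sqrt t/(2\beta^6)$.

Let $(G_d)_{d\in D''}$ be a centered Gaussian vector with the same covariances as $(Z_d)_{d\in D''}$. By Lemma \ref{gaussian},
\[
\E\max_{d\in D''}Z_d\geq\frac\varepsilon2\,\bar\ell+\E\max_{d\in D''}G_d-o(\sqrt t).
\]
For distinct $d,d'\in D''$ we have $\E(G_d-G_{d'})^2\geq2t(1-2\beta^{-2})$. Thus \eqref{sudakov} gives
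\[
\E\max_{d\in D''}G_d\geq\sqrt{t(1-2\beta^{-2})}\,\Bigl(\sqrt{\beta^2-O(\ln\beta)}-o(1)\Bigr)=\sqrt t\,\bigl(\beta-o(1)\bigr).\qedhere
\]
\end{proof}

The second lemma tells us where to place the windows $D$. \emph{Stage} $r\geq0$ consists of the homologous pairs $k$ with $rh<k\leq(r+1)h$ and of the rows in $(u_{rh},u_{(r+1)h}]$. The first $w$ of these rows form its \emph{buffer}, and the others form its \emph{core} $R_r$. An \emph{epoch} consists of $K=4^m$ consecutive stages. The constants $m\geq1$ and $\rho\in(0,1/4]$ will be chosen independently of $\delta$ and $\kappa$.

Consider the first epoch. For $0\leq j<m$ and $1\leq i<4^{m-j}$, the stages $i4^j,\dots,(i+1)4^j-1$ form a \emph{trap of level $j$} if
\[
\bigl|z_k-2^j\sqrt t\bigr|<\rho\,2^j\sqrt t\qquad\text{for }i4^jh\leq k\leq(i+1)4^jh.
\]
These ranges for $z_k$ are disjoint for different $j$, so no two traps share a stage. For each trap, of level $j$ say, choose an integer uniformly from
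\[
\bigl[(1-2\rho)2^j\sqrt t,\ (1+2\rho)2^j\sqrt t\bigr],
\]
using independent auxiliary randomness. Let $c_r$ be this integer for all stages $r$ of the trap, and let $c_r=0$ for the other stages of the epoch. In later epochs we do the same, measuring both $z_k$ and $c_r$ from the value of $z$ at the start of the epoch. Put $c_{-1}=0$ and $D_r=\{c_r-N,\dots,c_r+N\}$. Let $\bar\ell_r$ be the average in Lemma \ref{segment} for $R_r$ and $D_r$.

\begin{lemma}\label{guide}
One can choose $\rho$ and $m$ so that, for all large $t$,
\[
\E\sum_{r=0}^{Kt-1}\Bigl(\frac\varepsilon2\,\bar\ell_r-\kappa_1|c_r-c_{r-1}|\Bigr)\geq Kt\cdot2^{-m}\sqrt t.
\]
\end{lemma}

\begin{proof}
The cores of a trap of level $j$ contain at least $4^j(h-w)$ homologous pairs. For large $t$ we have $N\leq\rho\sqrt t$. Each of these pairs then has its diagonal in the chosen window with probability at least $(2N+1)/(4\rho2^j\sqrt t+1)$, given $\T$. So the sum of the $\bar\ell_r$ over the trap has conditional mean at least
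\[
\frac{4^j(h-w)}{4\rho2^j\sqrt t+1}\geq\frac{2^j\sqrt t}{5\nu\rho}.
\]
By the triangle inequality, $\sum_r|c_r-c_{r-1}|$ is bounded by a sum of two kinds of terms. Each trap of level $j$ contributes $3\cdot2^j\sqrt t$, and each epoch contributes the absolute increment of $z$ over that epoch. Choose $\rho\leq1/4$ with $\varepsilon/(10\nu\rho)\geq3\kappa_1+1$. Then a trap of level $j$ yields a net conditional gain of at least $2^j\sqrt t$. The expected loss per epoch is
\[
\kappa_1\E|z_{Kh}|\leq\kappa_1\sqrt\eta\,2^m\sqrt t.
\]

By (H1) and Donsker's theorem, $y\mapsto z_{\lfloor yh\rfloor}/\sqrt t$ converges in law on $[0,K]$ to a Brownian motion $\zeta$ with variance $\eta/\nu$ per unit time. By Brownian scaling, the limit inferior of the probability that $(i,j)$ gives a trap is at least
\[
\prob\bigl[\,|\zeta(y)-1|<\rho\text{ for all }y\in[i,i+1]\,\bigr]\geq2\chi/\sqrt i.
\]
Here $\chi>0$ depends only on $\rho$ and $\eta/\nu$. To see the last bound, require that $|\zeta(i)-1|<\rho/2$ and that $\zeta$ moves by less than $\rho/2$ during $[i,i+1]$. For fixed $m$ there are finitely many pairs $(i,j)$. Hence, for large $t$, the expected gain from the traps of one epoch is at least
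\[
\sum_{j=0}^{m-1}2^j\sqrt t\sum_{i=1}^{4^{m-j}-1}\frac\chi{\sqrt i}\geq\sum_{j=0}^{m-1}2^j\sqrt t\cdot\chi2^{m-j}=\chi m\,2^m\sqrt t.
\]
Choose $m$ with $\chi m\geq\kappa_1\sqrt\eta+1$. Each of the $t$ epochs then contributes at least $2^m\sqrt t=K2^{-m}\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=(Kt+1)h$. Let $\mathscr G$ be the event that both coordinates of $P_{(r+1)h}-P_{rh}$ are within $t^{3/5}$ of $t$ for all $0\leq r\leq Kt$. By (H1) and Bernstein's inequality, $\prob[\mathscr G^c]$ decays faster than any power of $t$. On $\mathscr G$, Lemma \ref{segment} applies to each core, and $c_r$ is within $o(w)$ of both $z_{rh}$ and $z_{(r+1)h}$.

On $\mathscr G$ we construct an alignment from $P_0$ to $P_M$. For $0\leq r<Kt$ let $d_r\in D_r$ maximize $\sum_{i\in R_r}S(X_i,Y_{i+d})$, and put $d_{-1}=0$. Then
\[
|d_r-d_{r-1}|\leq|c_r-c_{r-1}|+2N\leq w.
\]
The path enters stage $r$ at $(u_{rh},u_{rh}+d_{r-1})$. It moves to diagonal $d_r$ by at most one gap, of length $|d_r-d_{r-1}|$, and follows that diagonal to the last row of the stage. The gap skips no row of the core. After stage $Kt-1$ the path is at a point $P\leq P_M$, since $w\leq h$. It finishes with at most two gaps, at a cost of $O(t)$.

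Condition on $\T\in\mathscr G$ and on $(c_r)$. The pairs aligned in the buffer of stage $r$ contribute one of at most $t^2$ possible sums, specified by a first row and a diagonal in $D_r$. Each of these sums has nonnegative mean and depends on at most $2w$ units, and a unit enters at most two of its terms. By \eqref{mcdiarmid} and \eqref{maximal}, the expected contribution of the buffer is at least $-O(\sqrt{w\ln t})=-o(\sqrt t)$. Since $N=o(\sqrt t)$, the conditional expectation of the score of stage $r$ is at least
\[
\beta\sqrt t-\delta+\frac\varepsilon2\,\bar\ell_r-\kappa_1|c_r-c_{r-1}|-o(\sqrt t).
\]

On $\mathscr G^c$ we use the bounds $L(P_0,P_M)\geq-2\delta-\kappa_1(u_M+v_M)$ and $\bar\ell_r\leq t$. By the Cauchy--Schwarz inequality this event causes a loss of only $o(1)$. Lemma \ref{guide} and \eqref{delta} now give
\[
\E L(P_0,P_M)\geq Kt\sqrt t\,\bigl(\beta/2+2^{-m}-o(1)\bigr).
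\]
As $\nu M\leq(Kt+1)t$, Lemma \ref{limits} implies
\[
\lambda_1\geq\frac{\E L(P_0,P_M)}{\nu M}\geq\frac{\beta/2+2^{-m}-o(1)}{\sqrt t}.
\]
Together with Theorem \ref{null} this gives $\lambda_1-\lambda_0\geq(2^{-m}-o(1))/\sqrt t$. Finally, $\sqrt t\sim\delta\sqrt{2/\ln\delta}$ by \eqref{delta}.
\end{proof}

\section{Localization and Tests of Relatedness}\label{localized}

From now on we fix any scheme with $\lambda_1>\lambda_0$. Constants $c,C>0$ may depend on the scheme and the model, and may change from line to line. We write $|\cdot|$ for the $\ell^1$ norm on $\Z^2$ and call $i+j$ the \emph{time} of the point $(i,j)$.

\begin{theorem}\label{localization}
If $\lambda_1>\lambda_0$, there is a constant $C$ such that, almost surely for all large $M$, every optimal path from $P_0$ to $P_M$ is within Hausdorff distance $C\ln M$ of $\{P_0,\dots,P_M\}$.
\end{theorem}

Fix $\lambda\in(\lambda_0,\lambda_1)$. With $\alpha$ as in Lemma \ref{limits}, put
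\[
\Lambda(i,j)=\frac\lambda2(i+j)+\alpha(i-j),\qquad W(k,l)=L(P_k,P_l)-\Lambda(P_l-P_k).
\]
For use in Section \ref{frequencies} we also consider, when (H3) holds, the following modifications $\prob^g$ of $\prob$, indexed by integers $g\geq1$. For $1\leq k\leq2g$ we set $I_k=J_k=0$ and let the $k$-th homologous pair consist of two copies of one letter with law $p$. Nothing else is changed. By (H3), $\prob^g$ is absolutely continuous with respect to $\prob$.

\begin{lemma}\label{growth}
For every sufficiently small $y>0$ there are $c,C>0$ such that $\E e^{-yW(k,l)}\leq Ce^{-c(l-k)}$ for all $k\leq l$. Under {\rm(H3)} the same holds for $\prob^g$, uniformly in $g$.
\end{lemma}

\begin{proof}
We have $\E W(0,M)/M\to\nu(\lambda_1-\lambda)>0$. Fix $M_0$ with $\E W(0,M_0)>0$. Since $|W(0,M)|\leq C|P_M|$, (H1) shows that, for small $y$, the numbers $\E e^{-yW(0,M)}$ with $M\leq M_0$ are finite and $\E e^{-yW(0,M_0)}<1$. The process $W$ is superadditive, and its values on disjoint intervals are independent. This proves the first claim.

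Under $\prob^g$, split $(k,l]$ at $0$ and $2g$ into at most three independent parts. On the middle part, $W$ is at least the sum of the bounded i.i.d.\ variables $S(X_i,X_i)-\lambda$. They have positive mean, because \eqref{potential} gives $\lambda_1\leq\sum_\fa p_\fa S(\fa,\fa)$.
\end{proof}

Given an integer $r\geq2$, we say that a path \emph{visits} $k$ if it has a point within distance $r+1$ of $P_k$. For $k<l$, let $\mathscr D(k,l)$ be the event that some optimal path, between any two lattice points, visits $k$ and $l$ but no index strictly between them.

\begin{lemma}\label{detour}
There are $r$, $c$ and $C$ such that $\prob[\mathscr D(k,l)]\leq Ce^{-c(l-k)}$ for all $k<l$. Under {\rm(H3)} the same holds for $\prob^g$, uniformly in $g$.
\end{lemma}

\begin{proof}
A \emph{piece} is a pair of points $(i,j)\leq(i',j')$ whose times differ by $r$ or $r+1$. It is \emph{free} if $(i,i']\times(j,j']$ contains no point of $\T$. The \emph{value} of a piece $(A,A')$ is $L(A,A')+\delta-\Lambda(A'-A)$. Let $\Psi_k\geq0$ be the supremum of the total value over all finite chains of consecutive free pieces that start within distance $3(r+1)$ of $P_k$.

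Condition on $\T$. The letters of a free piece are independent with law $p$. By Lemma \ref{limits}, its value has mean at most $\delta-(\lambda-\lambda_0)r/2$. In a fixed chain every unit is used by at most two pieces. By \eqref{finner}, \eqref{mcdiarmid} and Lemma \ref{elementary}, the total value $V$ of a fixed chain of $n$ free pieces therefore satisfies
\[
\E[e^{yV}\mid\T]\leq\exp\Bigl(n\bigl(y\delta-y(\lambda-\lambda_0)r/2+y^2(r+1)\|S\|^2\bigr)\Bigr).
\]
There are at most $(2r+3)^n$ such chains with a given starting point. Choose $y\leq(\lambda-\lambda_0)/(8\|S\|^2)$ small enough for Lemma \ref{growth}, and then choose $r$ large. The sum over all chains then converges, and $\E e^{y\Psi_k}\leq C$. This argument applies without change to $\prob^g$.

We may assume that $l-k\geq10r$. On $\mathscr D(k,l)$, let $A$ and $A'$ be points of the path within distance $r+1$ of $P_k$ and $P_l$. Cut the path between them into pieces and a remainder of duration less than $r$. If the rectangle of a piece contains $P_n$, then the path visits $n$, so $n\leq k$ or $n\geq l$. Comparing times shows that such a piece is among the first two or the last two. The other pieces form a chain as in the definition of $\Psi_k$. By Lemma \ref{elementary}, the score of the path between $A$ and $A'$ is thus at most $\Lambda(P_l-P_k)+\Psi_k+C$. By the same lemma it is at least $L(P_k,P_l)-C$. Hence $\mathscr D(k,l)$ implies $W(k,l)\leq\Psi_k+C$. Markov's inequality and the Cauchy--Schwarz inequality give
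\[
\prob[\mathscr D(k,l)]\leq C\bigl(\E e^{y\Psi_k}\bigr)^{1/2}\bigl(\E e^{-yW(k,l)}\bigr)^{1/2}\leq Ce^{-c(l-k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
A path from $P_0$ to $P_M$ visits $0$ and $M$. By Lemma \ref{detour} and the Borel--Cantelli lemma, there is $C_1$ such that, almost surely for large $M$, consecutive indices in $[0,M]$ visited by an optimal path differ by at most $C_1\ln M$. By (H1), almost surely for large $M$, any such indices $k<l$ also satisfy $|P_l-P_k|\leq C_2\ln M$. The path and the true alignment are both monotone, so the claim follows.
\end{proof}

\begin{corollary}\label{tests}
\hspace{1cm}
\begin{itemize}
\item[a)] Let $S$ be given by \eqref{match}, and write $L_n^\delta$ for $L_n$ under the costs $\delta$ and $\kappa=1/\ln\delta$. Declare the sequences related if
\[
L_n^\delta\geq\E_0L_n^\delta+\sqrt{2n\ln n}\quad\text{for some }\delta\in\{3,\dots,n\}.
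\]
For unrelated sequences this has probability at most $1/n$. In every related model satisfying {\rm(H1)} and $\sum_\fa Q(\fa,\fa)>\sum_\fa p_\fa^2$, it happens almost surely for all large $n$.
\item[b)] Let $S$ be symmetric and $\lambda_0<\lambda<\lambda_1$. For two strings of length $n$, let $H$ be the maximum of $L(x,y)-\lambda(|x|+|y|)/2$ over their substrings $x$ and $y$. This is the local alignment score for the scheme $(S-\lambda,\delta,\kappa+\lambda/2)$. Then $\prob_0[H\geq C\ln n]\leq1/n$ for $n\geq2$. On the other hand, with probability at least $1-Ce^{-cM}$, any two strings that contain the related strings $X_1\dots X_{u_M}$ and $Y_1\dots Y_{v_M}$ have $H\geq cM$.
\end{itemize}
\end{corollary}

\begin{proof}
a) Changing a letter changes $L_n^\delta$ by at most $1$. By \eqref{mcdiarmid}, each $\delta$ causes a false declaration with probability at most $n^{-2}$. In a related model, Theorem \ref{main} provides one $\delta$ with $\lambda_1>\lambda_0$. For this $\delta$ we have $L_n^\delta/n\to\lambda_1$ and $\E_0L_n^\delta\leq\lambda_0n$.

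b) Here $\alpha=0$. For two fixed substrings of total length $l\geq1$, Lemma \ref{limits} and \eqref{mcdiarmid} bound the $\prob_0$-probability of a value at least $a>0$ by
\[
\exp\Bigl(-\frac{(a+(\lambda-\lambda_0)l/2)^2}{2\|S\|^2l}\Bigr)\leq e^{-(\lambda-\lambda_0)a/\|S\|^2}.
\]
A union bound over the pairs of substrings gives the first claim. The second follows from $H\geq W(0,M)$ and Lemma \ref{growth}.
\end{proof}

\section{Convergence of Empirical Distributions}\label{frequencies}

For an alignment $\pi$, let the vector $\vec n(\pi)$ list the numbers $n_{\fa\fb}$ of its columns of each kind, where $\fa,\fb\in\A\cup\{\mathfrak G\}$, and the number $n_o$ of its gaps. In analogy with \cite{HM}, put
\[
SET^*_M=\conv\Bigl\{\frac{\vec n(\pi)}{\nu M}:\ \pi\text{ is an optimal path from $P_0$ to $P_M$}\Bigr\}.
\]

\begin{theorem}\label{pairs}
Assume $\lambda_1>\lambda_0$ and {\rm(H3)}.
\begin{itemize}
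\item[a)] There is $c>0$ such that, almost surely for all large $M$, at least $cM$ homologous pairs belong to all optimal paths from $P_0$ to $P_M$.
\item[b)] $SET^*_M$ converges almost surely, in Hausdorff distance, to a deterministic compact convex set.
\item[c)] If the numbers $S(\fa,\fb)+2\kappa$, indexed by $(\fa,\fb)\in\A^2$, and $\delta$ are linearly independent over the rationals, then the limit is a single point. For symmetric $S$, the same holds with unordered pairs of letters in place of ordered ones.
\end{itemize}
\end{theorem}

\begin{proof}
a) Call $k$ an \emph{anchor} if the $k$-th homologous pair belongs to every optimal path from $P_{k_1}$ to $P_{k_2}$, for all $k_1\leq k-g$ and $k_2\geq k+g$. We claim that $\prob^g[g\text{ is an anchor}]\to1$ as $g\to\infty$.

Under $\prob^g$ we have $P_k=(k,k)$ for $0\leq k\leq2g$, and $X_1\dots X_{2g}=Y_1\dots Y_{2g}$. With probability tending to one the following two statements hold.
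\begin{itemize}
\item[(i)] No event $\mathscr D(k,l)$ with $k\leq2g$, $l\geq0$ and $l-k\geq g^{1/3}$ occurs.
\item[(ii)] No string of length $\lceil\sqrt g\,\rceil$ occurs at two positions in $X_1\dots X_{2g}$.
\end{itemize}
For (i) this follows from Lemma \ref{detour}. The probability that (ii) fails is at most $4g^2(\max_\fa p_\fa)^{\sqrt g}$, as one sees by revealing the letters from left to right.

Assume (i) and (ii), and take an optimal path from $P_{k_1}$ to $P_{k_2}$ with $k_1\leq0$ and $k_2\geq2g$. By (i) it has points $A$ and $A'$ within distance $Cg^{1/3}$ of $(0,0)$ and $(2g,2g)$. By Lemma \ref{elementary}, its score between them is at least $\sum_{i=1}^{2g}S(X_i,X_i)-Cg^{1/3}$. By \eqref{potential}, all but $Cg^{1/3}$ of its steps between $A$ and $A'$ align equal letters. In particular this part stays within $Cg^{1/3}$ of diagonal $0$. For large $g$ it contains a run of $\lceil\sqrt g\,\rceil$ consecutive pairs of equal letters in the rows $[g/3,2g/3]$, and another such run in the rows $[4g/3,5g/3]$. By (ii), both runs lie on diagonal $0$. Between the two runs the path is therefore an optimal alignment of a string with itself, and by \eqref{potential} it follows diagonal $0$. So it contains the $g$-th homologous pair, which proves the claim.

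Fix a large $g$. By absolute continuity, $\prob[g\text{ is an anchor}]>0$. The indicators of the anchors are a shift-covariant function of an i.i.d.\ sequence. The ergodic theorem now gives a).

b) For an anchor $k$, let $k'$ be the next anchor. Consider the best paths from $P_k$ to $P_{k'}$ among those that end with the pair $k'$, and let $\mathcal N_k$ be the set of their vectors $\vec n$. Cutting a path next to an aligned pair does not affect its score. Hence the set of vectors $\vec n$ of the optimal paths from $P_0$ to $P_M$ is a Minkowski sum. Its summands are the sets $\mathcal N_k$ for the anchors with $g\leq k<k'\leq M-g$, and two sets that belong to the ends of the path. Since anchors have a positive density, the vectors in the last two sets are almost surely $o(M)$.

Fix a vector $\vec y$. Let $\xi_k=\max\{\langle\vec y,\vec n\rangle:\vec n\in\mathcal N_k\}$ and $\xi_k'=|P_{k'}-P_k|$ if $k$ is an anchor, and let $\xi_k=\xi_k'=0$ otherwise. Both sequences are stationary and ergodic. Since $\sum_{k=1}^M\xi'_k=2\nu M+o(M)$ almost surely, we have $\E\xi_0'=2\nu$. As $|\xi_0|\leq C\|\vec y\|\xi_0'$, the variable $\xi_0$ is integrable. Thus the support function of $SET^*_M$ at $\vec y$ converges almost surely to $\E\xi_0/\nu$. This holds simultaneously for a countable dense set of vectors $\vec y$. The sets $SET^*_M$ are almost surely uniformly bounded, so their support functions converge uniformly on the unit sphere. This is equivalent to b).

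c) The score of a path from $P_0$ to $P_M$ equals
\[
\sum_{\fa,\fb\in\A}n_{\fa\fb}\bigl(S(\fa,\fb)+2\kappa\bigr)-\delta n_o-\kappa(u_M+v_M).
\]
Under the independence assumption, the optimal score determines the integers $n_{\fa\fb}$ and $n_o$. The counts of gapped letters are then determined by the two strings. So each $SET^*_M$ is a point, and so is the limit. For symmetric $S$ the same argument applies to the counts of unordered pairs.
\end{proof}

\section{Appendix: Gaussian Comparison}

Let $(G_d)_{d\in D}$ be a centered Gaussian vector with $\E(G_d-G_{d'})^2\geq2v$ for $d\neq d'$. The Sudakov--Fernique inequality \cite[Theorem 13.3]{BLM} compares it with independent Gaussians of variance $v$. With the classical asymptotics for their expected maximum, this gives
\begin{equation}\label{sudakov}
\E\max_{d\in D}G_d\geq\sqrt v\,\bigl(\sqrt{2\ln|D|}-o(1)\bigr)\qquad\text{as }|D|\to\infty.
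\end{equation}
The next lemma combines the interpolation of a smoothed maximum, as in \cite{Chatterjee,CCK}, with the usual treatment of local dependence in Stein's method.

\begin{lemma}\label{gaussian}
Let $(\xi_a)$ be a finite family of centered random variables bounded by $B$, and let each carry a label $d(a)$ in a finite set $D$. Suppose that each $\xi_a$ is a function of at most two members of a family of independent random variables. Suppose further that each label is carried by at most $t$ of the $\xi_a$, where $t\geq(8B)^3$, and that each of the independent variables enters at most two of the $\xi_a$ with a given label. Put $Z_d=\sum_{d(a)=d}\xi_a$, and let $G$ be a centered Gaussian vector with the covariances of $Z$. Then, for all $\mu\in\R^D$,
\[
\Bigl|\E\max_d(\mu_d+Z_d)-\E\max_d(\mu_d+G_d)\Bigr|\leq C\bigl(B^3+\ln|D|\bigr)t^{1/3},
\]
where $C$ is an absolute constant.
\end{lemma}

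\begin{proof}
Let $\vartheta=t^{-1/3}$ and $F(x)=\vartheta^{-1}\ln\sum_de^{\vartheta x_d}$. Then $0\leq F(x)-\max_dx_d\leq t^{1/3}\ln|D|$. The derivatives $\pi_d=\partial_dF$ form a probability vector, and $\partial_{dd'}F=\vartheta(\pi_d\mathbf 1\{d=d'\}-\pi_d\pi_{d'})$. Put $\omega_{dd'}=\pi_d\mathbf 1\{d=d'\}+\pi_d\pi_{d'}$, so that $\sum_{d,d'}\omega_{dd'}=2$. If $\|x'-x\|_\infty\leq8B$, the ratio $\pi_d(x')/\pi_d(x)$ lies between $e^{-16B\vartheta}$ and $e^{16B\vartheta}$. Hence
\begin{equation}\label{hessian}
|\partial_{dd'}F(x')-\partial_{dd'}F(x)|\leq CB\vartheta^2\omega_{dd'}(x).
\end{equation}

Let $\mathcal N(a)$ be the set of indices $a'$, including $a$, for which $\xi_{a'}$ and $\xi_a$ share one of the independent variables. It contains at most four indices with each label. Take $G$ independent of $Z$. For $0<y<1$ put $U=\mu+\sqrt y\,Z+\sqrt{1-y}\,G$ and $\psi(y)=\E F(U)$. Gaussian integration by parts gives
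\begin{equation}\label{derivative}
2\psi'(y)=\frac1{\sqrt y}\sum_a\E\bigl[\xi_a\,\partial_{d(a)}F(U)\bigr]-\sum_a\sum_{a'\in\mathcal N(a)}\E[\xi_a\xi_{a'}]\,\E\partial_{d(a)d(a')}F(U).
\end{equation}
Let $U^a$ and $U^{aa'}$ be obtained from $U$ by deleting the terms indexed by $\mathcal N(a)$ and by $\mathcal N(a)\cup\mathcal N(a')$ respectively. Then $U^a$ is independent of $\xi_a$, and $U^{aa'}$ is independent of $(\xi_a,\xi_{a'})$. As $\xi_a$ is centered,
\[
\frac1{\sqrt y}\E\bigl[\xi_a\,\partial_{d(a)}F(U)\bigr]=\sum_{a'\in\mathcal N(a)}\int_0^1\E\Bigl[\xi_a\xi_{a'}\,\partial_{d(a)d(a')}F\bigl(U^a+\tau(U-U^a)\bigr)\Bigr]\,d\tau.
\]
In each term on the right, replace the argument of $F$ by $U^{aa'}$, factor the expectation, and then replace $U^{aa'}$ by $U$. The result is the corresponding term of the second sum in \eqref{derivative}. All these arguments are within $8B$ of $U$ in the maximum norm. By \eqref{hessian}, the error is at most $CB^3\vartheta^2\E\omega_{d(a)d(a')}(U)$. Each pair of labels arises from at most $4t$ pairs $(a,a')$. Therefore $|\psi'(y)|\leq CB^3\vartheta^2t=CB^3t^{1/3}$, and integration over $y$ completes the proof.
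\end{proof}

\section{Appendix: Large Deviations and Superadditivity}

We use three standard inequalities. If $V$ is a function of independent variables, and changing the $i$-th variable changes $V$ by at most $c_i$, then \cite{McDiarmid}
\begin{equation}\label{mcdiarmid}
\E e^{y(V-\E V)}\leq e^{y^2\sum c_i^2/8},\qquad\prob[V-\E V\geq a]\leq e^{-2a^2/\sum c_i^2}
\end{equation}
for $y\in\R$ and $a>0$. If $\E e^{yV_i}\leq e^{y^2v/2}$ for all $y$ and $1\leq i\leq n$, then \cite[Section 2.5]{BLM}
\begin{equation}\label{maximal}
\E\max_iV_i\leq\sqrt{2v\ln n}.
\end{equation}
Finally, let $F_1,\dots,F_n$ be nonnegative functions of independent variables, each variable entering at most two of the functions. Then Finner's inequality \cite{Finner} states that
\begin{equation}\label{finner}
\E\prod_iF_i\leq\prod_i\bigl(\E F_i^2\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{elementary}
\hspace{1cm}
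\begin{itemize}
\item[a)] If a path is cut at one of its points, its score exceeds the sum of the scores of the two parts by $0$ or $\delta$. In particular $L$ is superadditive, and the part of an optimal path between two of its points $A\leq A'$ has score at least $L(A,A')-2\delta$.
\item[b)] Changing a letter changes $L(x,y)$ by at most $2\|S\|$. Adding or removing a letter at an end of either string changes it by at most $\|S\|+\delta+\kappa$.
\item[c)] Under {\rm(H3)} there is $c>0$ with the following property. If an alignment of $x$ and $y$ has $n$ steps that are not pairs of equal letters, its score is at most
\begin{equation}\label{potential}
\frac12\sum_iS(x_i,x_i)+\frac12\sum_jS(y_j,y_j)-cn.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) The excess is $\delta$ exactly when the cut falls inside a gap. For the last claim, replace the part between $A$ and $A'$ by an optimal one.

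b) The first bound holds for each alignment separately. An added letter can be placed in a gap. Removing a gapped letter does not lower the score, and if an aligned letter is removed, its partner can be placed in a gap.

c) Give each letter $\fa$ a budget of $S(\fa,\fa)/2\geq0$. A pair of equal letters scores exactly its budget. A pair of different letters falls short of its budget by a positive constant, and a gapped letter falls short by at least $\kappa$.
\end{proof}

\begin{lemma}\label{limits}
The almost sure limits $\lambda_0$ and $\lambda_1$ exist, and
\[
\lambda_0=\sup_n\frac{\E_0L_n}n,\qquad\nu\lambda_1=\sup_M\frac{\E L(P_0,P_M)}M=\lim_{M\to\infty}\frac{\E L(P_0,P_M)}M.
\]
Moreover, there is $\alpha\in\R$ such that
\[
\E_0L\bigl((0,0),(i,j)\bigr)\leq\frac{\lambda_0}2(i+j)+\alpha(i-j)\qquad\text{for all }i,j\geq0.
\]
If $S$ is symmetric, one can take $\alpha=0$.
\end{lemma}

\begin{proof}
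Apply Kingman's theorem \cite{Kingman} to $L((k,k),(l,l))$ under $\prob_0$ and to $L(P_k,P_l)$ under $\prob$. For $M=\lfloor n/\nu\rfloor$ we have $|P_M-(n,n)|=o(n)$ almost surely, so $L_n-L(P_0,P_M)=o(n)$ by Lemma \ref{elementary}. This proves the first assertions.

The function $\Gamma(i,j)=\lim_n\E_0L((0,0),(ni,nj))/n$ is homogeneous and superadditive, and it dominates $\E_0L((0,0),(i,j))$. Extend it to rational arguments by homogeneity. Then $y\mapsto\Gamma(1+y,1-y)$ is concave on the rationals in $[-1,1]$, with value $\lambda_0$ at $0$. Let $2\alpha$ be the slope of a supporting line at $0$. If $S$ is symmetric the function is even, and the slope can be taken to be $0$.
\end{proof}

\end{document}
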